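# The exact regularity of the numerical measure of a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallay and Serre proved that the numerical density of a generic $n\times n$ matrix is of class $C^{n-3}$. They also showed, for every matrix, that it is polynomial in certain regions. We determine the exact Hölder and Sobolev exponents of the density for every matrix, at every point. This gives a necessary and sufficient algebraic condition for the density to be $C^m$, for each $m$. We also prove a pointwise, quantitative converse to their theorem on polynomial regions.

## 1. Introduction

Let $A=A_1+iA_2\in M_n(\mathbb C)$, with $A_1,A_2$ Hermitian. Put
$$H(\theta)=A_1\cos\theta+A_2\sin\theta,\qquad P_A(\xi_0,\xi_1,\xi_2)=\det(\xi_0I-\xi_1A_1-\xi_2A_2).$$
The *numerical measure* $\mu_A$ is the law of $\langle AX,X\rangle$, where $X$ is uniform on the unit sphere of $\mathbb C^n$. We identify $z=x+iy$ with $(x,y)\in\mathbb R^2$.

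Throughout, the numerical range is assumed to have nonempty interior. Equivalently, no $H(\theta)$ is scalar. Then $\mu_A$ has a compactly supported density $f=f_A\in L^1(\mathbb R^2)$. In the excluded case $\mu_A$ is a point mass or a univariate B-spline [GS].

The set $\Sigma_A$ of critical values of the numerical map consists of the numbers $\langle Av,v\rangle$, where $v$ is a unit eigenvector of some $H(\theta)$ [GS, Lemma 2.2]. For $z\notin\Sigma_A$, let $N(z)\le n$ be the number of zeros in $[0,\pi)$, with multiplicity, of
$$\Delta(\theta,z)=\det\big(H(\theta)-\operatorname{Re}(ze^{-i\theta})I\big).$$

### 1.1. Previous results

The main results of Gallay and Serre on $f_A$ are the following.

* **Polynomial regions.** Off $\Sigma_A$, the density is smooth and $N$ is locally constant. On each component where $N=n$, the density is a polynomial of degree at most $n-3$ [GS, Corollary 6.2].
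* **Generic regularity.** Let $n\ge3$. Suppose that (H1) every $H(\theta)$ has simple eigenvalues, and that (H2) no eigenvalue branch has the form $a\cos\theta+b\sin\theta$. Then $f_A\in C^{n-3}$ [GS, Proposition 6.4]. They also obtain the Hölder exponents $n-\frac52$ at ordinary points of $\Sigma_A$ and $n-\frac83$ at ordinary cusps.

For normal matrices, the regularity follows from Dahmen's theory of B-splines [Da]. Other special families, including the rotation-invariant ones, are computed in [GS] and [DGHPZ].

Up to a constant, $\mu_A$ is the time-one fundamental solution of $\det(\partial_t+A_1\partial_x+A_2\partial_y)$; see Jefferies [Je]. The singularities and lacunas of such solutions were studied by Bazer and Yen [BY] and by Atiyah, Bott and Gårding [ABG]. The equality $\operatorname{sing\,supp}\mu_A=\Sigma_A$ is conjectured in [GS] and is still quoted as a conjecture in [Jo]. It follows from Theorem 2 below. It can also be derived from the localization theorem of [ABG], so I do not count it among the new results.

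To my knowledge, the strength of the singularities has not previously been determined for general matrices.

### 1.2. New results

**Theorem 1.** *Let $m\ge0$ be an integer. Then $f_A\in C^m(\mathbb R^2)$ if and only if both of the following hold:*

1. *every eigenvalue of every $H(\theta)$ has multiplicity at most $n-2-m$;*
2. *every linear factor of $P_A$ has multiplicity at most $n-3-m$.*

This follows from a local result. By Rellich's theorem [Ka, Chapter II], the eigenvalues $\lambda_1(\theta),\dots,\lambda_n(\theta)$ of $H(\theta)$, repeated with multiplicity, can be chosen real-analytic on $\mathbb R$. Given $(z,\theta)$, set $\varphi_j(\vartheta)=\lambda_j(\vartheta)-\operatorname{Re}(ze^{-i\vartheta})$. Define the orders of vanishing
$$q_j=\operatorname{ord}_\theta\varphi_j,\qquad c_{jl}=\operatorname{ord}_\theta(\lambda_j-\lambda_l),$$
which lie in $\{0,1,\dots,\infty\}$, and put
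$$J=\{j:q_j\ge1\},\qquad k=|J|,\qquad q=\min_{j\in J}q_j .$$
Thus $k$ is the multiplicity of $\operatorname{Re}(ze^{-i\theta})$ as an eigenvalue of $H(\theta)$.

Call $\theta$ *critical for $z$* if $z=\langle Av,v\rangle$ for a unit eigenvector $v$ of $H(\theta)$. The points of $\Sigma_A$ are exactly those that have a critical direction. For critical $\theta$, put
$$\alpha(z,\theta)=n-2-k+\frac1q\qquad(1/\infty=0).$$

Write $B^\gamma_p$ for the Besov space $B^\gamma_{p,\infty}(\mathbb R^2)$. For positive noninteger $\gamma$, the space $B^\gamma_\infty$ is the Hölder space $C^\gamma$. We say that $f$ belongs to a space *near $z$* if $\chi f$ belongs to it for some $\chi\in C_c^\infty$ equal to $1$ near $z$.

**Theorem 2 (Hölder exponent).** *Let $z\in\Sigma_A$. The minimum $\alpha(z)$ of $\alpha(z,\theta)$ over the critical directions exists, and:*

1. *$f_A\in B^\gamma_\infty$ near $z$ if and only if $\gamma\le\alpha(z)$;*
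2. *for integers $m\ge0$, $f_A\in C^m$ near $z$ if and only if $m<\alpha(z)$.*

*Moreover $\alpha(z)\le n-\frac52$, so $f_A$ is not $C^{n-2}$ near any point of $\Sigma_A$.*

For finite $p$, the contact orders $c_{jl}$ also matter. Let $1/p+1/p'=1$. For $0<a\le1$, with the convention $(1-a\cdot\infty)_+=0$, define
$$F_j(a)=\sum_{l=1}^n(1-ac_{jl})_+-\frac{2-a}{p'}+\Big(\frac12-\frac1p\Big)(1-aq_j)_+,$$
$$\alpha_p(z,\theta)=\min\Big\{\,n-k-\frac1{p'},\ \ \inf_{j:\,q_j\ge2}\ \inf_{0<a\le1}F_j(a)\Big\}.$$

**Theorem 3 (Sobolev exponents).** *For $1\le p\le\infty$ and $z\in\Sigma_A$,*
$$\sup\{\gamma: f_A\in B^\gamma_p\text{ near }z\}=\min_{\theta\text{ critical for }z}\alpha_p(z,\theta).$$

By the usual embeddings, the supremum is the same for the Sobolev spaces $W^{\gamma,p}$. I do not determine whether it is attained when $p<\infty$.

**Corollary 4.** *Let $n\ge3$.*

1. *Conditions (H1) and (H2) are necessary as well as sufficient for $f_A\in C^{n-3}$. They imply $f_A\in C^{n-3+1/n}(\mathbb R^2)$, and this exponent is optimal for every $n$.*
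2. *We have $f_A\in L^p$ for all $p<\infty$, unless $A$ is unitarily equivalent to $B\oplus zI_{n-2}$, where $B$ is a nonnormal $2\times2$ matrix and $z$ lies on the boundary of its numerical range. In that case $f_A\in L^p$ for $p<3$, and $f_A\notin L^p$ for $p>3$.*

Our last result sharpens the theorem on polynomial regions. In [GS] a converse is mentioned only for generic lacunas, on the basis of Petrovsky's theory. The following version holds for every matrix and can be tested at a single point.

**Theorem 5.** *There is $c_n>0$ such that, whenever $z\notin\Sigma_A$ and $N(z)<n$,*
$$|\nabla^{n-2}f_A(z)|\ge c_n\|A-zI\|^{-n}.$$
*For a component $\Omega$ of $\mathbb C\setminus\Sigma_A$, the following are equivalent:*

* *(a) $N=n$ on $\Omega$;*
* *(b) $f_A$ is a polynomial of degree at most $n-3$ on $\Omega$ (zero if $n=2$);*
* *(c) $\nabla^{n-2}f_A$ vanishes at some point of $\Omega$;*
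* *(d) on some disc in $\Omega$, $f_A$ agrees with a function real-analytic on all of $\mathbb R^2$, for example a polynomial of any degree.*

**Method.** The Fourier transform of $f_A$ is a divided difference in the eigenvalues. At each frequency and each angular scale we group the eigenvalues into clusters, and show that each cluster behaves like a single wave. The other ingredients adapt classical ideas: wave packet decompositions as in [SSS], the Stein–Wainger estimate [SW], and localization as in [ABG].

## 2. Tools

The notation $O(R^{-\infty})$ means $O(R^{-D})$ for every $D$. Implicit constants never depend on the parameters $R$ and $\sigma$ introduced below.

### 2.1. Dyadic pieces

Let $\hat u(\xi)=\int e^{-i\xi\cdot z}u(z)\,dz$. Fix a smooth $\beta\ge0$, supported in $[\frac12,2]$, with $\sum_{R\in2^{\mathbb Z}}\beta(r/R)=1$ for $r>0$. Put $u_R=\mathcal F^{-1}(\beta(|\xi|/R)\hat u)$. A compactly supported $u\in L^1$ lies in $B_p^\gamma$ if and only if $\|u_R\|_p=O(R^{-\gamma})$ as $R\to\infty$ dyadically. We use two standard consequences.

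**(S1)** If $\|f_R\|_{L^p(U)}=O(R^{-\gamma})$ for a neighbourhood $U$ of $0$, then $f\in B_p^\gamma$ near $0$.

Indeed, for $\chi\in C_c^\infty(U)$ one has $\|(\chi f_R)_{R'}\|_p=O(\max(R,R')^{-\infty})$ unless $R'\asymp R$.

**(S2)** Let $\chi\in C_c^\infty$ equal $1$ on $U$. Let $g^R$ be Schwartz functions with Fourier support in $R/4\le|\xi|\le4R$, such that $g^R=O(R^{-\infty})$ uniformly outside $U$. If $\chi f\in B^\gamma_p$, then
$$\Big|\int\hat f\,\overline{\widehat{g^R}}\,d\xi\Big|\lesssim R^{-\gamma}\|g^R\|_{p'}+O(R^{-\infty}).$$
If $\chi f\in C^m$, the left side is at most $o(R^{-m})\|g^R\|_1+O(R^{-\infty})$.

Indeed, the contribution of $(1-\chi)f$ is negligible, and only boundedly many dyadic pieces of $\chi f$ contribute. The dyadic pieces of a function in $C^m_c$ are uniformly $o(R^{-m})$.

### 2.2. The Fourier transform near one direction

Fix $(z,\theta)$. Replacing $A$ by $e^{-i\theta}(A-zI)$, we may assume $z=0$ and $\theta=0$. Use the coordinates $\xi=(r,rs)$, $r>0$, so that $d\xi=r\,dr\,ds$. Let $\delta$ denote a sufficiently small, fixed power of $1/2$.

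The eigenvalues of $A_1+sA_2$ are the analytic functions $\ell_j(s)=\sqrt{1+s^2}\,\lambda_j(\arctan s)$. Hence
$$q_j=\operatorname{ord}_0\ell_j,\qquad c_{jl}=\operatorname{ord}_0(\ell_j-\ell_l).$$
By first-order perturbation theory, the numbers $\ell_j'(0)$, $j\in J$, are the eigenvalues of the compression of $A_2$ to $\ker A_1$. Therefore
$$\text{the direction is critical}\iff 0\in\operatorname{conv}\{\ell_j'(0):j\in J\}.\tag{1}$$

For nonempty $C\subset\{1,\dots,n\}$, let $S_C=\{t\in[0,1]^C:\sum t_j=1\}$, with Lebesgue measure of total mass $1/(|C|-1)!$. Put $\ell_t=\sum_{j\in C}t_j\ell_j$. Call $C$ *separated* at $s$ if no $\ell_l(s)$ with $l\notin C$ lies in the convex hull of $\{\ell_j(s):j\in C\}$.

For separated $C$, let $T_C(r,s)$ be the divided difference of
$$G_C(u)=e^{-iu}\prod_{l\notin C}(u-r\ell_l(s))^{-1}$$
at the nodes $r\ell_j(s)$, $j\in C$. The Hermite–Genocchi formula gives
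$$T_C=\int_{S_C}G_C^{(|C|-1)}(r\ell_t(s))\,dt.\tag{2}$$
Also, $T_C$ is the sum of the residues of $e^{-iu}/\prod_{l=1}^n(u-r\ell_l)$ at those nodes. Hence $T_C$ is additive over partitions into separated sets.

In any orthonormal basis, $(|X_1|^2,\dots,|X_n|^2)$ is uniform on the simplex [GS, §3.1]. Diagonalizing $A_1+sA_2$ therefore gives
$$\hat f(r,rs)=i^{n-1}(n-1)!\;T_{\{1,\dots,n\}}(r,s).\tag{3}$$

The *coarse classes* are the level sets of $j\mapsto\ell_j(0)$. If $J$ is nonempty, it is one of them. They are separated for $|s|\le2\delta$. For a coarse class, (2) takes the form
$$T_C=r^{|C|-n}\int_{S_C}e^{-ir\ell_t(s)}\,w_C(1/r,s,t)\,dt.\tag{4}$$
Here $w_C$ is a polynomial in its first variable with smooth coefficients, and
$$w_C(0,s,t)=(-i)^{|C|-1}\prod_{l\notin C}(\ell_t(s)-\ell_l(s))^{-1}.$$

### 2.3. Clusters

Let $1/R\le\sigma\le\delta$. Put $I_\sigma=\{\sigma/2\le|s|\le2\sigma\}$ if $\sigma>1/R$, and $I_\sigma=\{|s|\le2\sigma\}$ if $\sigma=1/R$. Consider the box $Q=[R/4,4R]\times I_\sigma$. We write $b\in\mathcal S(M)$ if, for all $d_1,d_2\ge0$,
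$$|(R\partial_r)^{d_1}(\sigma\partial_s)^{d_2}b|\lesssim_{d_1,d_2}M\quad\text{on }Q.$$

Declare $j\sim l$ if $R\sigma^{c_{jl}}\le1$, where $\sigma^\infty=0$. This is an equivalence relation, because $c_{jl'}\ge\min(c_{jl},c_{ll'})$. Its classes are the *clusters*. They refine the coarse classes, and coincide with them when $\sigma=1/R$.

**Lemma 6.** *Each cluster $C$ is separated on $I_\sigma$. For $j\in C$,*
$$T_C=e^{-ir\ell_j(s)}b,\qquad b\in\mathcal S(M_j),\qquad M_j=\prod_{l=1}^n(1+R\sigma^{c_{jl}})^{-1}.$$

*Proof.* Put $v_l=r(\ell_l-\ell_j)$, so that $v_l\in\mathcal S(R\sigma^{c_{jl}})$. For $l\notin C$ we have $|v_l|\asymp R\sigma^{c_{jl}}>1$ on $Q$. This includes the case $\sigma=1/R$, where $c_{jl}=0$.

If $l'\in C$ and $l\notin C$, then $c_{jl'}\ge c_{jl}+1$, so $|v_{l'}|\lesssim\sigma|v_l|$. For small $\delta$ this proves separation. It also shows that $v_t=\sum_{l'\in C}t_{l'}v_{l'}\in\mathcal S(1)$ satisfies
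$$(v_t-v_l)^{-1}\in\mathcal S\big((R\sigma^{c_{jl}})^{-1}\big)\subset\mathcal S(1)\qquad(l\notin C),$$
uniformly in $t\in S_C$. By (2),
$$b=\int_{S_C}\partial_v^{|C|-1}\Big(e^{-iv}\prod_{l\notin C}(v-v_l)^{-1}\Big)\Big|_{v=v_t}dt.\tag{5}$$
The Leibniz rule finishes the proof. ∎

### 2.4. A single wave

**Lemma 7.** *Let $\ell$ be one of the $\ell_j$. Let $\kappa\in[2,\infty]$ be the order at $0$ of $\ell(s)-\ell(0)-\ell'(0)s$, and put $L=1+R\sigma^\kappa$. Let $b\in\mathcal S(1)$ be smooth and supported in $Q$, and let $K=\mathcal F^{-1}(e^{-ir\ell(s)}b)$. Then, for $1\le p\le\infty$,*
$$\|K\|_p\lesssim(R^2\sigma)^{1/p'}L^{1/p-1/2}.\tag{6}$$
*If $E\subset\mathbb R^2$ has distance at least $\rho>0$ from $\Gamma=\{(\ell(s)-s\ell'(s),\ell'(s)):s\in I_\sigma\}$, then for every $D$,*
$$\|K\|_{L^p(E)}\lesssim_{\rho,D}R^{1/p'}(R\sigma)^{-D}.\tag{7}$$

*Proof.* Put $h=\sigma L^{-1/2}$. Choose a maximal $h$-separated set $\{s_\nu\}\subset I_\sigma$. It has $O(L^{1/2})$ elements. A partition of unity at scale $h$ gives $K=\sum K_\nu$, where the amplitude of $K_\nu$ is supported in $|s-s_\nu|\le2h$.

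Write $\ell(s)=\ell(s_\nu)+\ell'(s_\nu)(s-s_\nu)+e_\nu(s)$. For $d\ge2$ and $|s|\le4\sigma$ we have $|\ell^{(d)}(s)|\lesssim\sigma^{\kappa-d}$. Also $Rh^2\sigma^{\kappa-2}\le1$. So on $|s-s_\nu|\le 2h$, the function $re_\nu$ stays bounded under any number of applications of $R\partial_r$ and $h\partial_s$.

Absorb $e^{-ire_\nu}$ into the amplitude and use the variables
$$\eta_1=r/R,\qquad \eta_2=r(s-s_\nu)/(Rh),\qquad d\xi=R^2h\,d\eta.$$
The amplitude now has uniformly bounded support and derivatives, and the phase is linear in $\eta$. Thus
$$|K_\nu(x,y)|\lesssim_D R^2h\,\Big(1+R|x+ys_\nu-\ell(s_\nu)|+Rh|y-\ell'(s_\nu)|\Big)^{-D}.\tag{8}$$
In particular $\|K_\nu\|_1\lesssim1$, so $\|K\|_1\lesssim L^{1/2}$.

Next we show that $\|K\|_\infty\lesssim R^2h$. If $L\le2$, there are only $O(1)$ terms. If $L>2$, then $|\ell''|\asymp\sigma^{\kappa-2}$ on both intervals of $I_\sigma$. On each of them, the numbers $Rh\ell'(s_\nu)$ are therefore separated by at least a constant times $Rh^2\sigma^{\kappa-2}\ge\frac12$. Summing (8) gives the claim. Hölder's inequality now gives (6).

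On $E$, the expression in parentheses in (8) is $\gtrsim\rho Rh$. Hence $\|K_\nu\|_{L^p(E)}\lesssim(R^2h)^{1/p'}(Rh)^{-D}$ for every $D$. Since $L\le2R\sigma$, we have $Rh\ge(R\sigma/2)^{1/2}$. Summing over $\nu$ gives (7). ∎

If $q_j\ge2$, then $\kappa=q_j$ for $\ell=\ell_j$. Writing $\sigma=R^{-a}$, we then have
$$M_j\,(R^2\sigma)^{1/p'}L^{1/p-1/2}\asymp R^{-F_j(a)}.\tag{9}$$

### 2.5. A singular oscillatory integral

For polynomial phases, the next estimate is due to Stein and Wainger [SW].

**Lemma 8.** *Let $V$ be a finite-dimensional real vector space of real-valued functions that are analytic near $0$ and vanish at $0$. For small dyadic $\delta$,*
$$\Big|\int_{\varepsilon\le|s|\le\delta}e^{i\phi(s)}\omega(s)\frac{ds}s\Big|\lesssim\|\omega\|_{C^1},$$
*uniformly in $\phi\in V$ and in dyadic $\varepsilon<\delta$.*

*Proof.* Subtracting $\omega(0)$ reduces the claim to $\omega=1$. Choose a basis $\phi_j=s^{e_j}(1+O(s))$ of $V$ with distinct $e_j\ge1$, and let $e_*=\max e_j$. For $\phi=\sum a_j\phi_j\ne0$, put $\Lambda(\sigma)=\sum|a_j|\sigma^{e_j}$.

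The function $\Phi(u)=\phi(\sigma u)/\Lambda(\sigma)$ differs by $O(\sigma)$, in $C^{e_*+1}[-1,1]$, from a polynomial $\sum\tilde a_ju^{e_j}$ with $\sum|\tilde a_j|=1$. These polynomials form a compact family of nonconstant polynomials. So for $\sigma\le\delta$,
$$\|\Phi\|_{C^{e_*+1}}\lesssim1,\qquad\max_{1\le d\le e_*}|\Phi^{(d)}(u)|\gtrsim1\quad(|u|\le1).$$

Let $Y_\sigma=\int_{1/2\le|u|\le1}e^{i\Lambda(\sigma)\Phi(u)}\,du/u$. Since $1/u$ is odd, $|Y_\sigma|\lesssim\Lambda(\sigma)$.

Now split the domain into $O(1)$ intervals, on each of which one derivative $\Phi^{(d)}$ is bounded away from zero. Each interval contributes $O(\Lambda(\sigma)^{-1/d})$. For $d=1$ this follows by integration by parts, and for $d\ge2$ it is van der Corput's lemma [St, Chapter VIII, §1]. Thus
$$|Y_\sigma|\lesssim\min\big(\Lambda(\sigma),\Lambda(\sigma)^{-1/e_*}\big).$$
Since $\Lambda(2\sigma)\ge2\Lambda(\sigma)$, the sum over dyadic $\sigma$ is uniformly bounded. ∎

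## 3. Regularity estimates

We keep the normalization $z=0$, $\theta=0$.

**Proposition 9.** *There is a bounded neighbourhood $U$ of $0$ with the following property. Let $\psi\in C_c^\infty(-\delta,\delta)$, and let $f_R^\psi$ be the inverse Fourier transform of $1_{r>0}\,\psi(s)\beta(|\xi|/R)\hat f$. If the direction is not critical, then $f_R^\psi=O(R^{-\infty})$ on $U$. If it is critical, then*
$$\|f_R^\psi\|_{L^p(U)}\lesssim R^{-\alpha_p(0,0)}\log R,\qquad\|f_R^\psi\|_{L^\infty(U)}\lesssim R^{-\alpha(0,0)}.$$

*Proof.* Split (3) into coarse classes. The $\xi$-gradient of $r\ell_t(s)$ is $(\ell_t-s\ell_t',\ell_t')$. For $|s|\le\delta$ and $t\in S_C$, it stays away from $0$ if $C\ne J$. By (1), the same holds for $C=J$ if the direction is not critical. Integration by parts in $\xi$, using (4), shows that these terms contribute $O(R^{-\infty})$ on a small $U$.

It remains to estimate the contribution of $T_J$ for a critical direction. Decompose it smoothly and dyadically in $|s|$, with $1/R\le\sigma\le\delta$, and then into clusters $C\subset J$. Choose one index $j$ in each cluster. All the cutoffs belong to $\mathcal S(1)$. By Lemma 6, each resulting term is $M_jK$, with $K$ as in Lemma 7 for $\ell=\ell_j$. Since $c_{jl}=0$ for $l\notin J$, we have $M_j\le R^{k-n}$.

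**The $L^p$ estimate.** If $q_j=1$, then $\Gamma$ is close to $(0,\ell_j'(0))\ne0$. For small $U$, (7) bounds the total contribution of these terms by a constant times
$$R^{k-n+1/p'}\sum_\sigma(R\sigma)^{-1}\lesssim R^{k-n+1/p'}.$$
If $q_j\ge2$, then (6) and (9) bound the term by $O(R^{-F_j(a)})$, where $\sigma=R^{-a}$. There are $O(\log R)$ terms, which proves the first estimate.

**The $L^\infty$ estimate for $q\ge2$.** We must bound the sum of the terms by $O(R^{2+k-n-1/q})$. If $q=\infty$, each term is $O(R^{2+k-n}\sigma)$ by (6), and this suffices. Suppose $q<\infty$. There are three kinds of terms.

* If $q_j>q$, then $c_{jl}=q$ for some $l\in J$. The term is then $O\big(R^{2+k-n}\sigma(1+R\sigma^q)^{-1}\big)$.
* If $q_j=q\ge3$, the term is $O\big(R^{2+k-n}\sigma(1+R\sigma^q)^{-1/2}\big)$.

In both cases the bounds decay geometrically on either side of $\sigma\asymp R^{-1/q}$, so their sum has the required size.

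* If $q_j=q=2$, the terms with $\sigma\le R^{-1/2}$ sum to $O(R^{2+k-n-1/2})$. For $\sigma>R^{-1/2}$ we have $h\asymp R^{-1/2}$. Any interval of length $R^{-1/2}$ contains $O(1)$ of the points $s_\nu$ belonging to all these scales together. Since $|\ell_j''|\asymp1$ on $|s|\le2\delta$, we can sum (8) over $\sigma$ and $\nu$ at once. The result is again $O(R^{2+k-n-1/2})$.

**The $L^\infty$ estimate for $q=1$.** Here we do not use clusters. By (1), there are two indices in $J$, say $1$ and $2$, with $\ell_1'(0)\ne\ell_2'(0)$. For $s\neq0$, the recurrence for divided differences gives
$$T_J=\frac1{r(\ell_2-\ell_1)}\Big(\int_{S_{J\setminus\{1\}}}-\int_{S_{J\setminus\{2\}}}\Big)G_J^{(k-2)}(r\ell_t)\,dt .$$
So $T_J$ is a difference of two terms of the form
$$\frac{r^{k-n-1}}s\int e^{-ir\ell_t(s)}\,\tilde w(1/r,s,t)\,dt,\qquad\tilde w\text{ smooth}.$$
In the Fourier inversion integral, remove the set $|s|<\varepsilon$ and integrate first in $s$. The phase $r(ys-\ell_t(s))$ belongs to $V=\operatorname{span}\{s,\ \ell_j:j\in J\}$. Lemma 8 bounds the $s$-integral uniformly in $r,t,y,\varepsilon$. What remains is at most a constant times
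$$\int_{R/4}^{4R}r^{k-n-1}\,r\,dr\asymp R^{k-n+1}=R^{-\alpha(0,0)}.$$
Letting $\varepsilon\to0$ completes the proof. ∎

## 4. Optimality

**Proposition 10.** *Let $\theta$ be critical for $z$.*

1. *If $f\in B^\gamma_p$ near $z$, then $\gamma\le\alpha_p(z,\theta)$.*
2. *If $f\in B^\gamma_\infty$ near $z$, then $\gamma\le\alpha(z,\theta)$.*
3. *If $f\in C^m$ near $z$, for an integer $m\geq0$, then $m<\alpha(z,\theta)$.*

*Proof.* Normalize as before. We apply (S2) to three families $g=g^R$. Write $\mathcal I=\int\hat f\,\overline{\hat g}\,d\xi$.

**First family.** Take $0\le\phi\in C_c^\infty(\mathbb R)$ with $\phi(0)>0$ and with support close enough to $0$. Take a real $\omega\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Set
$$\hat g(\xi)=\beta(\xi_1/R)\,\hat\phi(\xi_2)\,\omega(\xi_2/\sqrt R).$$
Then $g(x,y)=R\check\beta(Rx)\big(\phi(y)+O(R^{-\infty})\big)$, with the error measured in Schwartz seminorms. So (S2) applies, and $\|g\|_{p'}\lesssim R^{1/p}$.

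All the functions $(r\partial_r)^d\hat g$ are uniformly bounded. Integration by parts in $r$, using (4), shows that the coarse classes $C\ne J$ contribute $O(R^{-\infty})$ to $\mathcal I$.

For $C=J$, substitute $\xi=(R\rho,\eta)$. As $R\to\infty$, we have $r\ell_t(s)\to\eta\ell_t'(0)$, and $w_J$ tends to a nonzero constant independent of $t$. Dominated convergence and Fourier inversion in $\eta$ give
$$R^{n-k-1}\,\mathcal I\longrightarrow c\int\beta(\rho)\rho^{k-n}d\rho\int_{S_J}\phi(\ell_t'(0))\,dt,\qquad c\ne0 .$$
By (1), the last integral is positive. Hence (S2) yields
$$\gamma\le n-k-1/p',\qquad\text{and, in case 3,}\qquad m<n-k-1.\tag{10}$$

**Second family.** Let $q_j\ge2$. Fix $0<a<1$ with $1/a\notin\mathbb N$. Set $\sigma=R^{-a}$ and
$$\hat g=e^{-ir\ell_j(s)}\beta(r/R)\beta(s/\sigma).$$
The set $\Gamma$ shrinks to $\{0\}$, and $R\sigma=R^{1-a}$. So (7) shows that (S2) applies. By (6),
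$$\|g\|_{p'}\lesssim(R^2\sigma)^{1/p}L^{1/2-1/p}.$$

Split $\hat f$ into clusters. Consider a cluster that contains $l$ but not $j$. By Lemma 6, it contributes an integral with phase $r(\ell_j-\ell_l)$ and amplitude in $\mathcal S(1)$. Here $R|\ell_j-\ell_l|\asymp R^{1-ac_{jl}}$ is a positive power of $R$. Integration by parts in $r$ makes this contribution $O(R^{-\infty})$.

Now let $C$ be the cluster of $j$. Since $1/a\notin\mathbb N$, we have, uniformly on $Q$, that $v_l\to0$ for $l\in C$ and $|v_l|\to\infty$ for $l\notin C$. By (5),
$$b=\frac{(-i)^{|C|-1}}{(|C|-1)!}\prod_{l\notin C}(-v_l)^{-1}\,(1+o(1)).$$
On the support of $\hat g$, the product has constant sign and size $\asymp M_j$. Hence $|\mathcal I|\gtrsim M_jR^2\sigma$. Now (S2) and (9) give $\gamma\le F_j(a)$. By continuity, this holds for all $a\in(0,1]$. Together with (10), it proves statement 1.

Statement 2 follows from (10) when $q=1$. If $q\ge2$, choose $j$ with $q_j=q$. Then $c_{jl}\ge q$ for $l\in J$, and $c_{jl}=0$ otherwise. So for $p=\infty$,
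$$F_j(1/q)=n-k-2+1/q,$$
where for $q=\infty$ we take the limit $a\to0$. Statement 2 now follows from statement 1.

**Third family.** By statement 2, $f\in C^m$ near $z$ implies $m\le\alpha(z,\theta)$. Equality requires $q\in\{1,\infty\}$, and (10) excludes it when $q=1$.

Let $q=\infty$, so that $\ell_j\equiv0$ for all $j\in J$. Take $\hat g=\beta(r/R)\beta(s/\delta)$. Then $g=R^2g^1(R\,\cdot)$ for a fixed Schwartz function $g^1$. So (S2) applies, and $\|g\|_1$ is constant.

As for the first family, the coarse classes $C\neq J$ are negligible. By (4),
$$T_J=\frac{(-i)^{k-1}}{(k-1)!}\,r^{k-n}\Big(\prod_{l\notin J}(-\ell_l(s))^{-1}+O(1/r)\Big),$$
and the product has constant sign. Thus $|\mathcal I|\gtrsim R^{2+k-n}$, and (S2) gives $m<n-k-2$. ∎

## 5. Proofs of Theorems 1–3 and Corollary 4

**Proof of Theorems 2 and 3.** Fix $z\in\Sigma_A$. Proposition 9 provides an arc around each direction. Choose finitely many of these arcs covering the circle, with a subordinate partition of unity. Let $\Theta$ be the set of their centres that are critical for $z$. This set is nonempty. Otherwise (S1) would make $f$ smooth near $z$, contrary to Proposition 10.

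By Proposition 9 and (S1), near $z$ we have
$$f\in B_p^\gamma\ \text{ for }\gamma<\min_{\theta\in\Theta}\alpha_p(z,\theta),\qquad f\in B_\infty^\gamma\ \text{ for }\gamma\le\min_{\theta\in\Theta}\alpha(z,\theta).$$
Proposition 10 applies to every critical direction. It shows that these are also the minima over all critical directions, and that they cannot be exceeded.

The statement about $C^m$ follows from Proposition 10(3) and the inclusion $B^\gamma_\infty\subset C^m$ for $\gamma>m$. Finally, (1) shows that $k=1$ forces $q\ge2$. Hence $\alpha(z)\le n-\frac52$. ∎

**Proof of Theorem 1.** The density is smooth off $\Sigma_A$. By Theorem 2, $f\in C^m(\mathbb R^2)$ if and only if every critical pair $(z,\theta)$ satisfies
$$k\le n-2-m\ \text{ when }q<\infty,\qquad k\le n-3-m\ \text{ when }q=\infty .$$

The values of $k$ at critical pairs are exactly the eigenvalue multiplicities of the matrices $H(\theta)$. To realize a given multiplicity, take $z=\langle Av,v\rangle$ for a corresponding unit eigenvector $v$.

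The polynomial $P_A$ is monic and real-rooted in $\xi_0$, so its linear factors have the form $\xi_0-x\xi_1-y\xi_2$ with $x,y$ real. The multiplicity of this factor is the number of $j$ with $\varphi_j\equiv0$ for $z=x+iy$. If $q=\infty$, this number equals $k$. Conversely, if this number is positive, then every $\theta$ outside a discrete set is critical for $z$ and has $q=\infty$. So the values of $k$ at critical pairs with $q=\infty$ are exactly the multiplicities of the linear factors. ∎

**Proof of Corollary 4(1).** For $m=n-3$, the conditions of Theorem 1 are (H1) and (H2). Under them, every critical pair has $k=1$. Moreover $q$ is the multiplicity of a zero of $\Delta(\cdot,z)$, which is a nonzero form of degree $n$ in $(\cos\theta,\sin\theta)$. Hence $q\le n$, and Theorem 2 gives $f\in C^{n-3+1/n}$.

For optimality, let $e_1,\dots,e_n$ be the standard basis. Let $E_j=e_je_{j+1}^T+e_{j+1}e_j^T$ for $j<n$, and $E_n=e_ne_n^T$. Set
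$$A_1=\sum_{j\text{ even}}jE_j,\qquad A_2=\sum_{j\text{ odd}}jE_j .$$
If $\sin\theta\cos\theta\ne0$, then $H(\theta)$ is real symmetric and tridiagonal, with all entries next to the diagonal nonzero. So its eigenvalues are simple. The matrices $A_1$ and $A_2$ are block diagonal, with blocks having eigenvalues $\pm j$, $0$ or $n$, and these are again simple. Thus (H1) holds.

Expanding repeatedly along the first row and column gives $\det H(\theta)=c\sin^n\theta$, with $c\ne0$. So exactly one branch vanishes at $\theta=0$, and it does so to order $n$. A branch $a\cos\theta+b\sin\theta$ would have to be a nonzero multiple of $\sin\theta$, which vanishes to order one. Thus (H2) holds.

The pair $(0,0)$ is critical, with $k=1$ and $q=n$. Therefore $\alpha(0)=n-3+1/n$. ∎

**Proof of Corollary 4(2).** It suffices to consider $2\le p<\infty$, where the last term of $F_j$ is nonnegative. We use Theorem 3 and the inclusions $B_p^\gamma\subset L^p\subset B_p^0$ for $\gamma>0$.

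No $H(\theta)$ is scalar, so $k\le n-1$ and $n-k-1/p'\ge1/p$. Suppose that $k\le n-2$ or $q=1$. Then $\sum_l(1-ac_{jl})_+\ge2-a$ for every $j$ with $q_j\ge2$. Hence $F_j(a)\ge(2-a)/p$, and $\alpha_p(z,\theta)\ge1/p>0$.

It remains to treat $k=n-1$ and $q\ge2$. After normalization, this means that $A_1$ has rank one and that the compression of $A_2$ to $\ker A_1$ is zero. In a suitable orthonormal basis,
$$A=B\oplus0_{n-2},\qquad B=\begin{pmatrix}\lambda&0\\0&0\end{pmatrix}+i\begin{pmatrix}b&u\\u&0\end{pmatrix},\qquad\lambda,b,u\in\mathbb R,\quad\lambda u\ne0 .$$
This is the exceptional case in the statement. Conversely, every exceptional matrix takes this form when $\theta$ is normal to a supporting line at $z$ of the numerical range of $B$.

The orders $q_j$, $j\in J$, are now $2,\infty,\dots,\infty$. Since $n\ge3$, each $j\in J$ has some $c_{jl}=2$. Therefore
$$F_j(a)\ge1+(1-2a)_+-\frac{2-a}{p'}\ge\frac{3-p}{2p},$$
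with equality throughout at $a=\frac12$. So $\alpha_p(z,\theta)$ is positive for $p<3$ and negative for $p>3$. ∎

## 6. Proof of Theorem 5

We use the following result [GS, Proposition 6.1 and the contour formula after it]. If $z\notin\Sigma_A$ and $P$ is a homogeneous polynomial of degree $n-2$, then
$$P(\partial_x,\partial_y)f(z)=-\frac{(n-1)!}{4\pi^2}\,\mathrm{f.p.}\!\int_0^{2\pi}\frac{P(\cos\theta,\sin\theta)}{\Delta(\theta,z)}\,d\theta .$$
The finite part is the mean of the integrals along contours just above and just below the real axis.

Put $d_z(s)=\det\big(A_1-xI+s(A_2-yI)\big)$. This real polynomial has degree $n$ when $A_2-yI$ is invertible, which we assume for now. For $P(s)=\sum_{l\le n-2}p_ls^l$, write
$$P[f]=\sum_lp_l\,\partial_x^{n-2-l}\partial_y^lf(z).$$
Let $\epsilon(\rho)=\operatorname{sgn}\operatorname{Im}\rho\in\{-1,0,1\}$. The substitution $s=\tan\theta$ and the residue theorem give
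$$P[f]=\frac{(n-1)!}{2\pi i}\sum_\rho\epsilon(\rho)\operatorname*{Res}_{s=\rho}\frac{P(s)}{d_z(s)} .$$

For a root $\tau$ of $d_z$, define
$$P_\tau(s)=\frac{d_z(s)-d_z(\tau)}{s-\tau}-\frac1n\,d_z'(s).$$
The leading terms cancel, so $\deg P_\tau\le n-2$. Let $\tau_1,\dots,\tau_n$ be the roots of $d_z$, with multiplicity. Then
$$\frac{P_\tau(s)}{d_z(s)}=\frac1{s-\tau}-\frac1n\sum_j\frac1{s-\tau_j}.$$
Since $d_z$ is real, $\sum_j\epsilon(\tau_j)=0$. We obtain the identity
$$P_\tau[f]=\frac{(n-1)!}{2\pi i}\,\operatorname{sgn}\operatorname{Im}\tau .\tag{11}$$

**The lower bound.** Suppose $N(z)<n$. The Euclidean norm of the tensor $\nabla^{n-2}f$ is invariant under rotations, and $\Delta(\cdot,z)\not\equiv0$. So we may rotate to make both $A_1-xI$ and $A_2-yI$ invertible. Then $d_z$ has a nonreal root $\tau$. A further rotation by $\pi/2$ replaces $\tau$ by $-1/\tau$, so we may assume $|\tau|\le1$.

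The coefficients of $d_z$, and hence those of $P_\tau$, are $O_n(\|A-zI\|^n)$. Now (11) gives $|\nabla^{n-2}f(z)|\ge c_n\|A-zI\|^{-n}$.

**The equivalences.** The implication (a)⇒(b) is [GS, Corollary 6.2], and (b) clearly implies (c) and (d). Since $N$ is constant on $\Omega$, the lower bound gives (c)⇒(a).

Finally, assume (d). Let $g$ be the function real-analytic on $\mathbb R^2$, which we may take to be real-valued. For every $z$ with $\det(A_2-yI)\ne0$, put
$$\Psi(z)=\sum_{j=1}^n\big(P_{\tau_j}[g]\big)^2 .$$
This expression is a symmetric polynomial in the roots of $d_z$, with coefficients real-analytic in $z$. After multiplication by a power of the leading coefficient $\det(A_2-yI)$, it is therefore real-analytic on all of $\mathbb R^2$.

Let $N_\Omega$ be the value of $N$ on $\Omega$. By (11),
$$\Psi=-\Big(\frac{(n-1)!}{2\pi}\Big)^2(n-N_\Omega)$$
on a nonempty open set. By analytic continuation, this holds wherever $\Psi$ is defined.

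For $y>\|A_2\|$, the matrix $A_2-yI$ is definite, so all the roots of $d_z$ are real. There $\Psi$ is a sum of squares of real numbers, so $\Psi\ge0$. This forces $N_\Omega=n$. ∎
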